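\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zs}{\mathbb{Z}^{*}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\hull}{hull}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Discrete Temporal Valued Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
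\maketitle

\begin{abstract}
A \emph{discrete temporal valued constraint satisfaction problem} asks to minimise a sum of non-negative cost functions on the integers whose level sets are first-order definable in $(\Z;<)$. The costs may be infinite, and may grow polynomially. We prove that every such problem is in P or NP-complete. Apart from problems that can be stated over a finite domain or over $(\Q;<)$, there are three tractable classes: a modular form of L-convex minimisation, a valued form of Horn constraints, and the max-closed and min-closed hard constraints with their modular variants.
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\emph{``\dots\ nihil omnino in mundo contingit, in quo non maximi minimive\\ ratio quaepiam eluceat.''}\footnote{\emph{``Nothing at all happens in the world in which some rule of maximum or minimum does not appear.''} From \emph{Methodus inveniendi lineas curvas} (1744), Additamentum I.} Leonhard Euler
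\end{flushright}

In a \emph{valued constraint satisfaction problem} (VCSP) one has to minimise a given sum of cost functions, each of which depends on a few variables. Infinite costs express hard constraints, so ordinary constraint satisfaction problems (CSPs) are a special case. The complexity of the problem depends on which cost functions are permitted. Over finite domains this dependence is understood. Thapper and \v{Z}ivn\'y~\cite{TZ} classified the finite-valued case, and the results of~\cite{KO,KKR,Bulatov,Zhuk} together show that every finite-domain VCSP is in P or NP-complete.

Many optimisation problems have integer variables, and costs that depend only on their differences. Examples are scheduling with time lags and penalties, and the duals of convex network flow problems. The standard tractable class for such problems consists of the \emph{L-convex} functions of discrete convex analysis~\cite{Murota,KS}. One would like to know whether any other form of convexity leads to efficient algorithms, and whether every problem of this kind is either easy or NP-hard.

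For hard constraints alone the answer is known. Bodirsky, Martin, and Mottet~\cite{BMM} classified the \emph{discrete temporal CSPs}, whose relations are first-order definable in $(\Z;<)$. Their theorem extends the classifications of distance CSPs~\cite{BDMMP} and of temporal CSPs~\cite{BK}; see~\cite{Pieper} for recent further work on CSPs in this direction. It does not address optimisation.

For optimisation, the known results concern the rationals. Bodirsky, Bonnet, and Semani\v{s}inov\'a~\cite{BBS} proved a dichotomy for \emph{temporal VCSPs}, whose cost functions depend only on the order of their arguments. They use the theory of VCSPs with an oligomorphic automorphism group~\cite{BSL}, and cannot express distances. Bodirsky, Mamino, and Viola~\cite{BMV} found tractable classes of piecewise linear cost functions over $\Q$, without a full classification. To our knowledge, the classification of VCSPs over $(\Z;<)$ has been open even for costs in $\{0,1\}$.

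We prove a P versus NP-complete dichotomy for these problems. It contains the dichotomies for discrete temporal CSPs and for temporal VCSPs, and it also covers unbounded costs such as $|x-y|$ and $(x-y)^2$. One consequence is a converse to the tractability of L-convex minimisation: in the presence of the cost function $|y-x-1|$, every cost function of our class that is not L-convex makes the problem NP-complete.

The method comes from~\cite{BMM}, building on~\cite{BHM}. One replaces $(\Z;<)$ by its countable saturated model, in which polymorphisms control definability and endomorphisms can stretch a distance to infinity. We apply this to the structure whose relations are the \emph{sets of optimal solutions} of all instances. Its endomorphisms map optimal solutions to optimal solutions, so no fractional polymorphisms are needed. This structure has infinitely many relations, and there is no bound on the constants in their definitions. The classification in~\cite{BMM} depends on such a bound, so we cannot quote it, and we give direct arguments instead.

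Section~\ref{sect:prelims} defines the problems, and Section~\ref{sect:algebra} sets up the algebraic tools. The main theorem is stated in Section~\ref{sect:results}. In Section~\ref{sect:succ} we reduce it to the case where the successor relation is definable by an optimisation problem. Section~\ref{sect:algs} contains the algorithms, Section~\ref{sect:class} completes the proof, and Section~\ref{sect:open} lists open problems.

\section{Discrete Temporal VCSPs}\label{sect:prelims}

A \emph{valued structure} $\Gamma$ consists of a domain $D$ and finitely many \emph{cost functions} $f\colon D^k\to\N\cup\{\infty\}$. We write $\dom f$ for the set where $f$ is finite, and assume that it is non-empty. An \emph{instance} $I$ consists of a finite set $V$ of variables and a finite sum of \emph{terms} $f(x_1,\dots,x_k)$. Terms and variables may be repeated. An assignment $V\to D$ is \emph{feasible} if its cost is finite. The least cost is $\opt(I)$, and if it is finite then $\Opt(I)$ denotes the set of assignments that attain it.

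\begin{definition}[$\VCSP(\Gamma)$]
The \emph{valued constraint satisfaction problem} of $\Gamma$ is the following problem.\\
{\bf Input:} An instance $I$ and a number $u\in\N$.\\
{\bf Question:} Is $\opt(I)\le u$?
\end{definition}

Two valued structures with the same signature are \emph{equivalent} if every instance has the same optimum in both.

Two tuples of integers are \emph{$q$-equivalent} if they satisfy the same inequalities $x_i\le x_j+c$ with $|c|\le q$. By quantifier elimination, a relation is first-order definable in $(\Z;<)$ if and only if it is a union of $q$-equivalence classes for some $q$. We then call it \emph{definable}, and the least such $q$ is its \emph{degree}. We often use that a gap larger than $q$ between consecutive values of a tuple can be replaced by any other gap larger than $q$, without changing the $q$-equivalence class.

A binary definable relation $R$ is determined by its \emph{difference set} $\{y-x : (x,y)\in R\}$. Membership in this set is eventually constant in both directions. We write $\suc$ for the relation with difference set $\{1\}$.

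\begin{definition}\label{def:dt}
A cost function $f$ on $\Z$ is \emph{discrete temporal} if $\dom f$ is definable and there is a non-decreasing polynomial $p$ such that
\begin{enumerate}
\item for each $c\in\N$, the set $f^{-1}(c)$ is definable and has degree at most $p(c)$;
\item $f(a)$ can be computed in time $p(\max_i|a_i|)$, and is at most $p(\max_i|a_i|)$ if it is finite.
\end{enumerate}
A valued structure on $\Z$ is discrete temporal if all its cost functions are.
\end{definition}

Such functions are invariant under adding the same integer to all arguments.

\begin{example}
The following cost functions are discrete temporal.
\begin{enumerate}
\item Every function with finitely many values and definable level sets. With values in $\{0,\infty\}$ we obtain the discrete temporal CSPs. With values in $\{0,1\}$ we obtain the problem of minimising the number of violated constraints.
\item The functions $|y-x-c|$, $(y-x-c)^2$, $\min(|y-x|,c)$, and $\max(x,y,z)-\min(x,y,z)$, for $c\in\N$.
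\item Every cost function whose domain is a finite union of definable sets on each of which it is affine. To see this, split the sets into $q$-equivalence classes. These are the integer points of integral polyhedra given by difference inequalities. By linear programming duality, on each class the function equals its minimum plus a non-negative combination of the slacks of these inequalities. So the value $c$ bounds the relevant slacks by $O(c)$.
\end{enumerate}
\end{example}

\begin{proposition}\label{prop:box}
Let $\Gamma$ be discrete temporal. From an instance $I$ one can compute in polynomial time a number $N$, polynomial in the size of $I$, such that $I$ is infeasible or has an optimal assignment with values in $\{0,\dots,N\}$. In particular, $\VCSP(\Gamma)$ is in NP.
\end{proposition}
\begin{proof}
Let $I$ be feasible with $n$ variables, and let $q$ bound the degrees of the sets $\dom f$. Shrinking gaps gives a feasible assignment with values in $\{0,\dots,(q+1)n\}$. Hence $\opt(I)\le U$ for a polynomial bound $U$. In an optimal assignment, each term lies in a level set of degree at most $p(U)$. Shrinking gaps again, we can take $N=(p(U)+1)n$.
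\end{proof}

\section{The Algebraic Approach}\label{sect:algebra}

Fix a discrete temporal $\Gamma$. We identify a relation with the cost function that is $0$ on the relation and $\infty$ elsewhere. Let $\Gamma^+$ be $\Gamma$ together with the relations $\dom f$ for $f\in\Gamma$.

\begin{definition}
The set $\Theta=\Theta(\Gamma)$ consists of all relations
\[\{(s(x_1),\dots,s(x_k)) : s\in\Opt(I)\},\]
where $I$ is a feasible instance over $\Gamma^+$ and $x_1,\dots,x_k$ are variables of $I$, not necessarily distinct. A function is \emph{expressible} if it arises from a finite sum of terms over $\Gamma\cup\Theta$ by minimising over some of the variables.
\end{definition}

Every member of $\Theta$ is definable, because $\Opt(I)$ is a finite union of intersections of level sets and domains. Closing a valued structure under taking domains and sets of minimisers is standard~\cite{FZ,BSL}. We check the next two lemmas because our costs are unbounded.

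\begin{lemma}\label{lem:closure}
If $g$ is expressible and not identically $\infty$, then $\argmin g$ and $\dom g$ are in $\Theta$. In particular, $\Theta$ contains every non-empty relation that is primitive positive (pp) definable from $\Theta$.
\end{lemma}
\begin{proof}
In the sum that expresses $g$, replace each term $R(\bar x)$ with $R\in\Theta$ by $M$ times an instance that defines $R$, using fresh auxiliary variables. Choose $M>\min g$. An assignment is then optimal if and only if it is optimal on each inserted instance and, subject to this, minimises the remaining terms. This gives $\argmin g$. For $\dom g$, first replace each $f\in\Gamma$ by $\dom f$.
\end{proof}

We call $\Theta$ \emph{hard} if the CSP of some finite subset of $\Theta$ is NP-hard.

\begin{lemma}\label{lem:hard}
If $\Theta$ is hard, then $\VCSP(\Gamma)$ is NP-hard.
\end{lemma}
\begin{proof}
Given an instance of such a CSP, replace each constraint by a fixed instance over $\Gamma^+$ that defines it. Let $I$ be the result, let $n$ be its number of variables, and let $u$ be the sum of the optima of the inserted instances. The CSP instance is satisfiable if and only if $\opt(I)\le u$. In that case there is a witness with values in $\{0,\dots,(q+1)n\}$, where $q$ bounds the degrees of the sets of optimal assignments of the finitely many fixed instances.

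Now replace each term $\dom f(\bar x)$ by $f(\bar x)$. On such a witness the new terms cost less than some polynomial bound $M$ in total. Repeat every other term $M$ times, and use the threshold $Mu+M-1$.
\end{proof}

Let $\Zs$ be $\Q\times\Z$, ordered lexicographically. The sets $\{a\}\times\Z$ are its \emph{copies}, and we identify $\Z$ with $\{0\}\times\Z$. Two points in the same copy have an integer difference, and points in different copies are at infinite distance. The notion of $q$-equivalence extends to $\Zs$. The \emph{clusters} of a tuple are the classes of coordinates whose entries lie in a common copy. Translating the copies independently, or permuting them by an automorphism of $(\Q;<)$, is an automorphism of $(\Zs;<)$.

The structure $(\Zs;<)$ is the countable saturated elementary extension of $(\Z;<)$; see~\cite{BMM}. Saturation gives the following form of compactness.
\begin{itemize}
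\item[(C)] If a countable set of first-order formulas with finitely many parameters is finitely satisfiable in $(\Zs;<)$, then it is satisfiable there.
\end{itemize}

For a definable relation $R$, let $R^*$ be the relation defined by the same formula in $\Zs$. For $f\in\Gamma$, put $f^*(a)=c$ if $a\in(f^{-1}(c))^*$ for some $c\in\N$, and $f^*(a)=\infty$ otherwise. The valued structure on $\Zs$ with the cost functions $f^*$ is equivalent to $\Gamma$. Indeed, an assignment of finite cost meets only finitely many level sets, and for every $q$ it is $q$-equivalent to an assignment in $\Z$.

A \emph{polymorphism} is a map $(\Zs)^m\to\Zs$ that preserves $R^*$ for all $R\in\Theta$ when applied coordinatewise. For $m=1$ we speak of an \emph{endomorphism}. An endomorphism maps $\Opt(I)$ into $\Opt(I)^*$, so it preserves the cost of every optimal assignment. The following is a version of~\cite[Lemma~2.1]{BHM}.

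\begin{lemma}\label{lem:galois}
Let $a,a^1,\dots,a^m,b\in(\Zs)^k$.
\begin{enumerate}
\item Suppose that $b\in R^*$ for every $R\in\Theta$ with $a^1,\dots,a^m\in R^*$. Then some polymorphism maps $(a^1,\dots,a^m)$ to $b$.
\item Let $\Sigma$ be a set of formulas over $(\Z;<)$. Suppose that for every $R\in\Theta$ with $a\in R^*$, every finite subset of $\Sigma$ is satisfied by a tuple of $R^*$. Then some endomorphism maps $a$ to a tuple that satisfies $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~1, take a variable for each element of $(\Zs)^m$, and write down the atomic conditions for being a polymorphism with the prescribed values. Take a finite part of these conditions, and quantify existentially over the variables whose values are not prescribed. The result is a pp-formula that holds for each $a^j$. By Lemma~\ref{lem:closure} and the hypothesis it holds for $b$. Now apply~(C).

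For~2, the relations $R\in\Theta$ with $a\in R^*$ are closed under intersection. By~(C), some tuple satisfies $\Sigma$ and lies in all these $R^*$. Apply~1.
\end{proof}

\section{Statement of Results}\label{sect:results}

We write $a\vee b$ and $a\wedge b$ for the coordinatewise maximum and minimum, and $\one_A$ for the characteristic vector of a set $A$ of coordinates. Congruence of tuples is meant coordinatewise, and congruence modulo $0$ is equality.

\begin{definition}\label{def:modular}
Let $d\ge1$. A cost function $f$ is \emph{$d$-rigid} if its coordinates can be partitioned into \emph{blocks} such that
\begin{itemize}
\item $f(a+t\one_K)=f(a)$ for every block $K$, every tuple $a$, and every $t\in\Z$;
\item for $i,j$ in a common block, $a_i-a_j$ is constant modulo $d$ on $\dom f$.
\end{itemize}
Suppose that all cost functions of $\Gamma$ are $d$-rigid.
\begin{enumerate}
\item $\Gamma$ is \emph{$d$-convex} if every $f\in\Gamma$ satisfies
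\[f(a\vee b)+f(a\wedge b)\le f(a)+f(b)\qquad\text{whenever }a\equiv b \pmod d.\]
\item $\Gamma$ is \emph{$d$-closed} if every $f\in\Gamma$ is constant on $\dom f$, and for one of the two operations $\vee,\wedge$, every $\dom f$ is closed under applying it to tuples that are congruent modulo $d$.
\end{enumerate}
\end{definition}

Every discrete temporal function is $1$-rigid, with a single block. So $\Gamma$ is $1$-convex exactly if its cost functions are L-convex in the sense of~\cite{Murota}. The $d$-closed structures correspond to the modular maximum and minimum of~\cite{BDMMP,BMM}.

A \emph{flat} is a non-empty subset of $\Z^k$ defined by equations $x_i=x_j+c$. The smallest flat containing a non-empty set $R$ is $\hull(R)$. A \emph{generic point} of a flat $F$ is a tuple of $F^*$ in which two entries share a copy only if their difference is constant on $F$.

\begin{definition}\label{def:horn}
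$\Gamma$ is \emph{Horn} if the following holds for every $f\in\Gamma$ and every flat $F$ that meets $\dom f$. At each generic point of $\hull(F\cap\dom f)$, the value of $f^*$ is the minimum of $f$ on $F$.
\end{definition}

For $t\ge1$, let $\Gamma/t$ be the valued structure with the cost functions $a\mapsto f(ta)$ for $f\in\Gamma$. These functions are again discrete temporal. A valued structure is \emph{temporal} if its domain is $\Q$ and its cost functions are invariant under all automorphisms of $(\Q;<)$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a discrete temporal valued structure. Then $\VCSP(\Gamma)$ is in P or NP-complete. More precisely, at least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is equivalent to a valued structure with a finite domain.
\item $\Gamma$ is equivalent to a temporal valued structure.
\item $\Gamma$ is equivalent to some $\Gamma/t$ that is $d$-convex for some $d\geq1$.
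\item $\Gamma$ is equivalent to some $\Gamma/t$ that is $d$-closed for some $d\geq1$.
\item $\Gamma$ is equivalent to some $\Gamma/t$ that is Horn.
\item $\VCSP(\Gamma)$ is NP-complete.
\end{enumerate}
In cases 3, 4, and 5, $\VCSP(\Gamma)$ is in P.
\end{theorem}

For the first two cases we rely on the following published results.

\begin{theorem}[\cite{KO,KKR,Bulatov,Zhuk} and \cite{BBS}]\label{thm:known}
If a valued structure $\Delta$ has a finite domain, or is temporal, then $\VCSP(\Delta)$ is in P or NP-complete.
\end{theorem}

When $\Gamma$ can measure distances, the border is exactly L-convexity.

\begin{corollary}\label{cor:L}
Let $\Gamma$ be discrete temporal and contain $|y-x-1|$. If all cost functions of $\Gamma$ are L-convex, then $\VCSP(\Gamma)$ is in P. Otherwise it is NP-complete.
\end{corollary}

Two problems illustrate the classification. In both, the constants $c$ come from a fixed set $\{-K,\dots,K\}$ with $K\ge1$.

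\medskip\noindent
{\bf Input:} Constraints $y-x\le c$, a sum of terms $|y-x-c|$ and $(y-x-c)^2$, and $u\in\N$.\\
{\bf Question:} Is there an integer solution of the constraints for which the sum is at most $u$?

\medskip\noindent
This is L-convex minimisation. By Corollary~\ref{cor:L}, it becomes NP-complete if we also allow the term $\min(|y-x|,2)$. The same happens if we allow the constraint $x\le\max(y,z)$, although the CSP for this constraint and the inequalities is in P.

\medskip\noindent
{\bf Input:} Horn clauses of bounded length with atoms $y=x+c$, a list of disequalities $y\ne x+c$, and $u\in\N$.\\
{\bf Question:} Is there an integer solution of the clauses that violates at most $u$ of the disequalities?

\medskip\noindent
These cost functions are Horn in the sense of Definition~\ref{def:horn}, so the problem is in P. They are neither L-convex nor constant on their domains.

\section{Definability of Successor}\label{sect:succ}

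In this section we prove the following reduction.

\begin{theorem}\label{thm:reduction}
Let $\Gamma$ be discrete temporal. Then at least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is equivalent to a valued structure with a finite domain.
\item $\Gamma$ is equivalent to a temporal valued structure.
\item $\Theta(\Gamma)$ is hard.
\item For some $t\ge1$, $\Gamma$ is equivalent to $\Gamma/t$ and $\suc\in\Theta(\Gamma/t)$.
\end{enumerate}
\end{theorem}

The plan follows~\cite[Section~5 of the arXiv version]{BMM}: distances that no relation bounds are stretched to infinity, and the others are brought into one arithmetic progression. Lemma~\ref{lem:tight} adapts an argument from~\cite{BDMMP,BMM}, and Lemma~\ref{lem:separate} adapts the extension lemma for homomorphisms in~\cite{BMM}.

\subsection{Endomorphisms with finite range}

A finite set $C\subseteq\Z$ is \emph{incompressible} if every endomorphism is injective on $C$. Translates of incompressible sets are incompressible.

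\begin{lemma}\label{lem:finite}
If all incompressible sets have at most $m$ elements, then $\Gamma$ is equivalent to a valued structure with at most $m$ elements.
\end{lemma}
\begin{proof}
Let $a$ be a tuple of $m+1$ distinct elements of $\Zs$, and suppose that no endomorphism identifies two of them. By Lemma~\ref{lem:galois}(2), there is an $R\in\Theta$ with $a\in R^*$ such that all tuples of $R^*$ have distinct entries. Any tuple of $R$ then lists an incompressible set of size $m+1$, a contradiction.

So, by composing endomorphisms, every finite set can be mapped to at most $m$ points. The condition that two of $m+1$ given variables are equal is first-order. Hence (C) gives a map $h\colon\Z\to\Zs$ with at most $m$ values that sends each $R\in\Theta$ into $R^*$. It preserves the cost of optimal assignments, so we may restrict the functions $f^*$ to its range.
\end{proof}

In the next two subsections we assume that there are arbitrarily large incompressible sets.

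\subsection{Bounded and tight distances}

An integer $k$ is \emph{bounded} if it belongs to a finite difference set of a binary relation in $\Theta$. Since $\Theta$ contains equality and is closed under converse and composition, the bounded integers form a subgroup $r\Z$, with $r\ge0$.

Let $k\in r\Z$. Endomorphisms map pairs with difference $k$ to pairs with a difference in $r\Z$, and only finitely many differences occur in this way. Let $\lambda(k)$ be the largest of their absolute values. Then $\lambda(k)\ge|k|$, and composing endomorphisms shows that $\lambda(\lambda(k))=\lambda(k)$. A positive $t\in r\Z$ is \emph{tight} if $\lambda(t)=t$. Thus $\lambda(k)$ is tight for every non-zero $k\in r\Z$.

\begin{lemma}\label{lem:tight}
Let $r\ge1$, let $e$ be an endomorphism, and let $X=x+r\Z$ for some $x\in\Zs$. Then there is a sign $\sigma\in\{1,-1\}$ such that $e(y+t)-e(y)=\sigma t$ for all $y\in X$ and all tight $t$.
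\end{lemma}
\begin{proof}
We first find $k\in r\Z$ with $k>\lambda(r)$ such that no endomorphism maps a pair at distance $k$ to a pair at a smaller distance. Suppose that there is no such $k$. Then every pair with a difference in $r\Z$ can be mapped to a pair at distance at most $\lambda(r)$. Under all further endomorphisms its distance stays at most
\[L:=\max\{\lambda(j) : j\in r\Z,\ |j|\le\lambda(r)\}.\]
Treating the pairs one after another, we can map each finite subset of a coset of $r\Z$ to a set of diameter at most $L$. So incompressible sets have at most $r(L+1)$ elements, contrary to our assumption.

For $y\in X$, the number $e(y+k)-e(y)$ has absolute value at least $k$. It changes by at most $2\lambda(r)<2k$ when $y$ increases by $r$. Hence its sign $\sigma$ is constant on $X$.

Let $t$ be tight. Going from $y$ to $y+kt$ in $t$ steps of length $k$ gives $\sigma\cdot(e(y+kt)-e(y))\ge kt$. We can also go in $k$ steps of length $t$, each of which contributes at most $t$. So each of these steps contributes exactly $t$.
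\end{proof}

By the lemma, sums and positive differences of tight numbers are tight. So if $r\ge1$, the tight numbers are the positive multiples of the least tight number. From now on we call this number $t$. If $r=0$ we put $t=0$. In both cases, endomorphisms keep differences in $r\Z$ inside $r\Z$, and differences in $t\Z$ inside $t\Z$.

\subsection{Infinite distances}

\begin{lemma}\label{lem:separate}
Let $X\subseteq\Zs$ be finite, and let $x,y\in X$ have an integer difference $k=y-x\notin r\Z$. Then some endomorphism maps $x$ and $y$ to different copies, and also maps to different copies any two points of $X$ that lie in different copies.
\end{lemma}
\begin{proof}
Every relation in $\Theta$ that contains $(0,k)$ has an infinite difference set. By Lemma~\ref{lem:galois}(2), some endomorphism $h$ maps $0$ and $k$ to different copies.

Let $T\subseteq\Zs$ be finite, and put $W_T=\Z\cap h^{-1}(T)$. If $C$ is incompressible, each translate of $C$ contains at most $|T|$ points of $W_T$. Let $J$ be an interval of $\Z$. Summing over the translates of $C$ that meet the convex hull of $J$ gives
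\[|C|\cdot|W_T\cap J|\le|T|\cdot(|J|+\operatorname{diam} C).\]
As $|C|$ can be arbitrarily large, the complement of $W_T$ contains arbitrarily long intervals, both to the left and to the right of any given point.

View $X$ as a tuple. Let $R\in\Theta$ have degree $q$ and satisfy $X\in R^*$, and let $N\in\N$. Translate the cluster of $x$ into $\Z$ so that $x$ goes to $0$. Then translate the other clusters into $\Z$ one at a time, working outwards and keeping their order. Place each of them more than $q$ beyond the points placed so far, and outside $W_T$, where $T$ consists of the points within distance $N$ of the $h$-images of the points placed so far.

The resulting tuple $X'$ is $q$-equivalent to $X$, so $h(X')\in R^*$. In $h(X')$, all the pairs that we want to separate are at distance more than $N$. Lemma~\ref{lem:galois}(2) now gives the endomorphism.
\end{proof}

\begin{proposition}\label{prop:normal}
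Every tuple over $\Z$ has an image under an endomorphism in which all finite differences between entries are multiples of $t$.
\end{proposition}
\begin{proof}
Choose an image for which the number of pairs of coordinates with difference in $r\Z$, plus the number of pairs with difference in $t\Z$, is maximal. Further endomorphisms change neither of these two sets of pairs. The two sets are equal, since a difference $k\in r\Z$ can be turned into $\pm\lambda(k)\in t\Z$. Now apply Lemma~\ref{lem:separate} repeatedly. Each application reduces the number of pairs whose difference is finite but not in $r\Z$.
\end{proof}

\subsection{Defining $\suc$}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:finite} we may assume that there are arbitrarily large incompressible sets. We apply Proposition~\ref{prop:normal} to optimal assignments.

If $t=0$, every feasible instance has an optimal assignment in $\Zs$ whose distinct values lie in distinct copies. After translating the copies, its values lie in $\Q\times\{0\}$. So $\Gamma$ is equivalent to the restriction of the functions $f^*$ to this set, which is a temporal valued structure.

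Let $t\ge1$, and let $I$ be a feasible instance over $\Gamma^+$. Then $\Opt(I)^*$ contains a tuple whose finite differences are multiples of $t$. Replacing the infinite gaps by large multiples of $t$, and translating, gives an optimal assignment with values in $t\Z$. Hence $\Gamma$ is equivalent to $\Gamma/t$. Moreover, the optimal assignments of $I$ over $\Gamma/t$ are exactly those $s$ for which $ts$ is optimal over $\Gamma$.

For $j\ge1$ there is a smallest relation $R_j\in\Theta$ that contains $(0,jt)$, because $jt$ is bounded. By Lemma~\ref{lem:galois}(1), its pairs are images of $(0,jt)$ under endomorphisms. By Lemma~\ref{lem:tight}, its difference set is $\{jt\}$ or $\{jt,-jt\}$. If the difference set of $R_1$ is $\{t\}$, then an instance that defines $R_1$ over $\Gamma$ defines $\suc$ over $\Gamma/t$, and we are in case~4.

Otherwise some endomorphism turns the difference of $(0,t)$ into $-t$. By Lemma~\ref{lem:tight} it turns the difference of $(0,3t)$ into $-3t$. So $R_1\circ R_1$ has the difference set $\{0,\pm2t\}$, and $R_1\circ R_3$ has the difference set $\{\pm2t,\pm4t\}$. Given a graph, take a new variable $z$, impose the first relation between $z$ and every vertex, and impose the second along every edge. These constraints are satisfiable if and only if the graph is $3$-colourable. Thus $\Theta$ is hard.
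\end{proof}

\section{Tractable Classes}\label{sect:algs}

Let $I$ be an instance with variable set $V$, and let $N$ be as in Proposition~\ref{prop:box}. Since the arities are fixed, all terms can be tabulated in polynomial time on any interval $\{0,\dots,N'\}$ with $N'$ polynomial.

\subsection{The Horn case}

\begin{proposition}\label{prop:horn-alg}
If $\Gamma$ is discrete temporal and Horn, then $\VCSP(\Gamma)$ is in P.
\end{proposition}
\begin{proof}
We maintain a flat $F\subseteq\Z^V$ that contains all feasible assignments with values in $\{0,\dots,N\}$. Initially $F=\Z^V$. For a term $e=f(x_1,\dots,x_k)$, consider the flat $F_e=\{(s(x_1),\dots,s(x_k)):s\in F\}$, and compute
\[X_e=F_e\cap\dom f\cap\{0,\dots,N\}^k.\]
If $X_e$ is empty, then $I$ is infeasible. If $\hull(X_e)\ne F_e$, add the equations of $\hull(X_e)$ to those of $F$. This lowers the dimension of $F$, so it happens at most $|V|$ times.

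At the end we have $F_e=\hull(F_e\cap\dom f)$ for every term $e$. A generic point of $F$ projects to a generic point of each $F_e$. At such a point, each term $e$ therefore takes the minimum $m_e$ of $f$ on $F_e$. So $I$ is feasible and $\opt(I)\le\sum_e m_e$.

Some optimal assignment has values in $\{0,\dots,N\}$. It lies in $F$, so each term costs at least $m_e$ there, and hence exactly $m_e$. Thus $\opt(I)=\sum_e m_e$, and $m_e$ is the minimum of $f$ on $X_e$, which we can compute.
\end{proof}

\subsection{The modular cases}

We use two known algorithms for instances over a finite linearly ordered domain. Both run in time polynomial in the size of the tables of the terms, with the domain as part of the input. If all terms are submodular, with infinite values allowed, then the basic linear programming relaxation computes the optimum~\cite{KTZ}. If all constraints are closed under $\vee$, or all under $\wedge$, then arc consistency decides satisfiability~\cite{JC}.

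\begin{proposition}\label{prop:mod-alg}
If $\Gamma$ is discrete temporal and $d$-convex or $d$-closed, then $\VCSP(\Gamma)$ is in P.
\end{proposition}
\begin{proof}
Join two variables if they occur in a common block of a term. Their difference modulo $d$ is then the same in all feasible assignments, and it is prescribed by that term. If these congruences are inconsistent, then $I$ is infeasible. Otherwise compute a solution $\rho\colon V\to\{0,\dots,d-1\}$ of them.

On each connected component, a feasible assignment is congruent to $\rho$ plus a constant. By $d$-rigidity, translating a component does not change the cost. So if $I$ is feasible, it has an optimal assignment of the form $\rho+dy$ with $y\in\{0,\dots,N\}^V$.

Consider the terms as functions of $y$. If $\Gamma$ is $d$-convex, they are submodular. If $\Gamma$ is $d$-closed, all feasible assignments have the same cost, and the domains of the terms are all closed under $\vee$ or all under $\wedge$. In each case one of the two algorithms applies.
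\end{proof}

\section{The Classification}\label{sect:class}

By Theorem~\ref{thm:reduction}, it remains to prove the following.

\begin{theorem}\label{thm:succ}
Let $\Gamma$ be discrete temporal with $\suc\in\Theta$. Then $\Gamma$ is Horn, or $d$-convex or $d$-closed for some $d\ge1$, or $\Theta$ is hard.
\end{theorem}

Until the last subsection we assume that $\suc\in\Theta$ and that $\Theta$ is not hard. All flats then belong to $\Theta$. The letter $t$ again denotes an arbitrary integer.

\subsection{Difference sets}

Let $\D$ be the family of difference sets of the binary relations in $\Theta$. It is closed under translation, negation, sums of sets, and non-empty intersections.

A \emph{profile} is a function $\phi\colon\Z\to\N\cup\{\infty\}$, not identically $\infty$, such that $\phi(y-x)$ is expressible. By Lemma~\ref{lem:closure}, $\argmin\phi$ and $\dom\phi$ lie in $\D$. Using $\suc$, we see that the following functions of $t$ are profiles whenever $g$ is expressible, $\phi$ is a profile, and they take a finite value:
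\[g(a+t\one_A),\qquad \min\{g(a):a_j-a_i=t\},\qquad \phi(m-t).\]
In particular, for $R\in\Theta$ the \emph{line} $\{t:a+t\one_A\in R\}$ is empty or lies in $\D$.

\begin{lemma}\label{lem:two-steps}
There is no $d\ge1$ such that both $\{0,d\}$ and $\{0,2d\}$ are in $\D$.
\end{lemma}
\begin{proof}
Suppose that there is. We measure all variables from a reference variable $z$, in units of $d$. Then we can require $u\in\{0,1,2\}$ and $w,b_1,b_2,b_3\in\{0,1\}$, and impose
\[u-b_1\in\{0,1,2\},\quad u-b_2\in\{-1,0,1\},\quad b_3-w\in\{0,1\},\quad u-w\in\{0,2\}.\]
The first constraint excludes $u=0$ if $b_1=1$, and the second excludes $u=2$ if $b_2=0$. The last two exclude $u=1$ if $b_3=0$. Nothing else is excluded. So we have pp-defined the clause $\neg b_1\vee b_2\vee b_3$. Negation is expressed by $b-b'\in\{-1,1\}$. Hence 3-SAT reduces to the CSP of a finite subset of $\Theta$, a contradiction.
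\end{proof}

Let $d\geq1$ and $\{0,d\}\in\D$. For an expressible $g$, a tuple $c$, and disjoint sets $A,B$ of coordinates, we call
\[h(\alpha,\beta)=g(c+d\alpha\one_A+d\beta\one_B),\qquad \alpha,\beta\in\{0,1\},\]
a \emph{square} of $g$. It is expressible in variables $z,x,y$ with $x=z+d\alpha$ and $y=z+d\beta$. Squares of relations are subsets of $\{0,1\}^2$. Lemma~\ref{lem:two-steps} has the following consequence:
\begin{equation}\label{eq:noxor}
\text{no relation in $\Theta$ on $(z,x,y)$ is given by }(\alpha,\beta)\in\{(1,0),(0,1)\}.
\end{equation}
Indeed, its projection to $(x,y)$ would have the difference set $\{-d,d\}$.

\begin{lemma}\label{lem:lattice}
Let $d\ge1$ and $\{0,d\}\in\D$.
\begin{enumerate}
\item The squares of the relations in $\Theta$ are all closed under $\vee$, or all under $\wedge$.
\item If they are all closed under one of these operations, then every $R\in\Theta$ is closed under applying it to tuples that are congruent modulo $d$.
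\end{enumerate}
\end{lemma}
\begin{proof}
If 1 fails, there are two squares that contain $(1,0)$ and $(0,1)$, one without $(1,1)$ and one without $(0,0)$. Their intersection contradicts~\eqref{eq:noxor}.

We prove 2 for $\vee$; the other case is symmetric. A relation in $\Theta$ that contains $(0,0,d,d)$ and $(0,d,0,d)$ also contains $(0,d,d,d)$, because these three tuples belong to one square. By Lemma~\ref{lem:galois}(1), there is a binary polymorphism $F$ that agrees with the maximum on $\{0,d\}$.

This $F$ preserves $\suc$ and the relation with difference set $\{0,d\}$. So for integers $x\equiv y \pmod d$ we have
\[F(x,y)=y+d\,\gamma\big((x-y)/d\big),\]
where $\gamma\colon\Z\to\Z$ satisfies $\gamma(n+1)-\gamma(n)\in\{0,1\}$, $\gamma(-1)=\gamma(0)=0$, and $\gamma(1)=1$. Hence $n<\gamma(n)\le0$ for $n<0$, and $1\le\gamma(n)\le n$ for $n>0$.

Let $a,b\in R$ be congruent. Start with $c=a$, and replace $c$ by $F(c,b)$ sufficiently often. We obtain $c\in R$, congruent to $b$, such that $c_i=b_i$ where $a_i\le b_i$, and $b_i<c_i\le a_i$ where $a_i>b_i$. Now repeat the procedure with $c$ in place of $b$. After finitely many rounds we reach $a\vee b$.
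\end{proof}

\begin{proposition}\label{prop:step}
There is at most one $d\ge1$ with $\{0,d\}\in\D$. Let $d$ be this number, or $d=0$ if there is none. Then every $S\in\D$ is cofinite or contained in one residue class modulo $d$. If $d\ge1$, the only cofinite member of $\D$ is $\Z$.
\end{proposition}
\begin{proof}
Let $e\geq1$ and $\{0,e\}\in\D$. If $S\in\D$ contains $s$ and $s+je$ with $j\geq1$, then it contains all $s+ie$ with $0\le i\le j$. This follows from Lemma~\ref{lem:lattice} by iterating
\[(0,s+je)\vee(e,s+e)=(e,s+je),\]
or symmetrically for $\wedge$. In particular, a cofinite $S$ equals $\Z$.

If $d\geq1$ and $\{0,d\}\in\D$ as well, then $\{0,d,2d,\dots,ed\}\in\D$. This set contains $0$ and $de$, so it contains $e$, and $d$ divides $e$. By symmetry, $d=e$.

Let $S\in\D$ be neither cofinite nor contained in one residue class modulo $d$. Replacing $S$ by $-S$ if necessary, it has a least element $a$. Let $b$ be its least element that is not congruent to $a$. Two elements of $S$ with sum $a+b$ cannot both be congruent to $a$, so one is at least $b$ and the other at least $a$. Therefore $S\cap(a+b-S)=\{a,b\}$, and $\{0,b-a\}\in\D$. This contradicts the choice of $d$.
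\end{proof}

We fix this $d$. If $d\ne1$, every $S\in\D$ that is contained in a residue class is finite, because $S$ is the difference set of a definable relation. The reflection used in the last proof also applies to costs.

\begin{lemma}\label{lem:reflect}
Let $d\ne1$, and let $\phi$ be a profile. If $\argmin\phi$ is contained in a residue class modulo $d$, then so is $\dom\phi$.
\end{lemma}
\begin{proof}
Suppose not. Let $a\in\argmin\phi$, and let $b$ minimise $\phi$ among the integers that are not congruent to $a$. Then $\phi(b)$ is finite. Put
\[\psi(t)=\phi(t)+\phi(a+b-t).\]
At least one of $t$ and $a+b-t$ is not congruent to $a$. So $\psi(t)\ge\phi(a)+\phi(b)$, and equality implies that $t$ or $a+b-t$ lies in the finite set $\argmin\phi$. Equality holds at $a$ and at $b$. Thus $\argmin\psi$ is finite and meets two residue classes, which contradicts Proposition~\ref{prop:step}.
\end{proof}

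\subsection{Moving blocks to infinity}

For $R\in\Theta$, call two coordinates $i,j$ equivalent if $\{a_j-a_i:a\in R\}$ is finite. The equivalence classes are the \emph{blocks} of $R$. If $d\neq1$, the differences within a block are constant modulo $d$, by Proposition~\ref{prop:step}.

\begin{lemma}\label{lem:spread}
Let $d\ne1$ and $R\in\Theta$.
\begin{enumerate}
\item If $a\in R^*$, then $R^*$ contains every tuple obtained by translating the clusters of $a$ into pairwise distinct copies, in any order.
\item $R^*$ contains a tuple whose clusters are the blocks of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the degree of $R$. For 1, membership of such a tuple in $R^*$ depends only on the order of the clusters. Replace the infinite gaps of $a$ by finite gaps larger than $q+1$, obtaining $a'\in R$. For a cluster $C$, the line $\{t:a'+t\one_C\in R\}$ contains $0$ and $1$. By Proposition~\ref{prop:step} it is cofinite. So $C$ can be moved above all other clusters, and such moves generate all orders.

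We prove 2 by induction on the arity $k$, the case $k=1$ being trivial. If some block has two elements, project one of them away, apply the induction hypothesis, and lift the resulting tuple to $R^*$. So suppose that all blocks are singletons. We need a tuple of $R^*$ whose entries lie in pairwise distinct copies. For $k=2$ it exists by~(C).

Let $k\ge3$, and suppose that there is no such tuple. For each coordinate $l$, apply the induction hypothesis to the projection that omits $l$, and lift. We obtain a tuple of $R^*$ in which one cluster is a pair containing $l$, and all other clusters are singletons. Do this for one $l$, and then for an $l$ outside the resulting pair. This gives tuples $a^1,a^2\in R^*$ whose two-element clusters $P_1,P_2$ are different.

Choose a set $A$ that contains exactly one element of each pair. For $\nu=1,2$, write $P_\nu=\{i_\nu,j_\nu\}$ with $i_\nu\in A$. For a large $M$, put
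\[z_i=2^iM,\qquad t_\nu=(a^\nu_{i_\nu}-a^\nu_{j_\nu})-(z_{i_\nu}-z_{j_\nu}).\]
In $z+t_\nu\one_A$, the two coordinates of $P_\nu$ have the same difference as in $a^\nu$. The numbers $2^i-2^j$ with $i\ne j$ are non-zero and pairwise distinct, so all other pairs of coordinates are at distance at least $M-O(1)$. By 1, we have $z+t_\nu\one_A\in R$ if $M$ is large enough.

For large $M$ we also have $t_1\ne t_2$. Adding $1$ to a coordinate of $z$ that belongs to only one of the pairs changes $t_1-t_2$ by $\pm1$, and does not affect the preceding argument. So we may assume that $t_1\not\equiv t_2\pmod d$. The line $\{t:z+t\one_A\in R\}$ is then cofinite. For large $t$, all gaps of $z+t\one_A$ exceed $q$. This tuple of $R$ is $q$-equivalent to one with entries in pairwise distinct copies, a contradiction.
\end{proof}

\subsection{The case $d=0$}

\begin{proposition}\label{prop:horn}
If $d=0$, then $\Gamma$ is Horn.
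\end{proposition}
\begin{proof}
Let $f\in\Gamma$, and let $F$ be a flat that meets $\dom f$. Let $g$ agree with $f$ on $F$ and be $\infty$ elsewhere. Then $g$ is expressible, and $R:=\argmin g\in\Theta$.

Apply Lemma~\ref{lem:reflect} to the profiles $\min\{g(a):a_j-a_i=t\}$. It shows that a difference $a_j-a_i$ that is constant on $R$ is constant on $\dom g$. Hence $\hull(R)=\hull(F\cap\dom f)$.

Since $d=0$, two coordinates lie in a common block of $R$ exactly if their difference is constant on $R$. By Lemma~\ref{lem:spread}, every generic point of $\hull(R)$ lies in $R^*$. So $f^*$ takes the value $\min g$ there.
\end{proof}

\subsection{The case $d\ge1$}

By Lemma~\ref{lem:lattice}, and by the symmetry between $\vee$ and $\wedge$, we assume in the proofs of this subsection that all relations in $\Theta$ are closed under $\vee$ on congruent tuples.

\begin{lemma}\label{lem:rigid}
If $d\ge1$, then every $f\in\Gamma$ is $d$-rigid.
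\end{lemma}
\begin{proof}
This is trivial for $d=1$, so let $d\ge2$. We use the blocks of $R=\dom f$. It remains to show that $f$ is invariant under translating a block $K$. Let $L$ be the set of the other coordinates, which we may assume to be non-empty. Let $b\in R$ and $t\in\Z$. We first show that $b+t\one_K\in R$.

By Lemma~\ref{lem:spread}, $R$ contains a tuple whose blocks can be placed arbitrarily, as long as they are far apart. Since differences within blocks are constant modulo $d$, we can place them so that the tuple is congruent to $b$. Choose such a tuple $a$ with $a_K$ far below $b$ and $a_L$ far above $b$. Then $a\vee b=(b_K,a_L)\in R$. The line through this tuple in the direction $\one_K$ contains $0$ and $1$, so it is $\Z$ by Proposition~\ref{prop:step}. Using also translation invariance, we get $p\in R$ with $p_K=b_K+t$, and with $p_L$ congruent to $b_L$ and below it.

In the same way, placing $a_K$ far above $b$ and $a_L$ far below, we get $p'\in R$ with $p'_L=b_L$, and with $p'_K$ congruent to $b_K+t$ and below it. The tuples $p$ and $p'$ are congruent, so $b+t\one_K=p\vee p'\in R$.

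The profile $f(b+t\one_K)$ therefore has domain $\Z$. By Lemma~\ref{lem:reflect}, its set of minimisers is not contained in a residue class. By Proposition~\ref{prop:step} this set is $\Z$, so the profile is constant.
\end{proof}

The next proof uses linear terms to turn a violation of submodularity into a relation forbidden by~\eqref{eq:noxor}. This device is familiar from Boolean VCSPs~\cite{CCJK}. The final passage from squares to arbitrary pairs is standard in discrete convex analysis~\cite{Murota}.

\begin{proposition}\label{prop:convex}
Let $d\ge1$. If every $f\in\Gamma$ is constant on its domain, then $\Gamma$ is $d$-closed. Otherwise $\Gamma$ is $d$-convex.
\end{proposition}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:lattice} and~\ref{lem:rigid}. So suppose that $f(a)\ne f(b)$ for some $f\in\Gamma$ and $a,b\in\dom f$.

\medskip\noindent
{\bf Claim 1.} There are profiles with domain $\{0,d\}$ whose value increases, respectively decreases, from $0$ to $d$ by the same positive amount.

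By Lemma~\ref{lem:rigid} we may assume that $a\equiv b\pmod d$. The tuple $a\vee b$ lies in $\dom f$, and its cost differs from $f(a)$ or from $f(b)$. So we may also assume that $a\le b$ coordinatewise. The tuples $a\vee(b-jd\one)$, for $j\ge0$, lie in $\dom f$ and lead from $b$ to $a$. Two consecutive ones have different costs, and they have the form $c$ and $c+d\one_A$. Restrict the profile $f(c+t\one_A)$ to $\{0,d\}$. This profile and its reflection under $t\mapsto d-t$ prove the claim.

\medskip\noindent
{\bf Claim 2.} Every square $h$ of an expressible function satisfies
\[h(0,0)+h(1,1)\le h(1,0)+h(0,1).\]

Suppose not. Then the right-hand side is finite, and there is a rational $v$ with
\[h(1,0)+h(0,1)-h(1,1)<v<h(0,0).\]
The function $h(\alpha,\beta)+(v-h(1,0))\alpha+(v-h(0,1))\beta$ has the value $v$ at $(1,0)$ and $(0,1)$, and larger values at the other two points. By Claim~1, a positive multiple of it is expressible, up to an additive constant. Its set of minimisers contradicts~\eqref{eq:noxor}.

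\medskip
Apply Claim~2 to the relations in $\Theta$. Their squares are closed under both $\vee$ and $\wedge$. By Lemma~\ref{lem:lattice}(2), the relations themselves are closed under both operations on congruent tuples.

Now let $g\in\Gamma$, let $a,b\in\dom g$ be congruent, and put $p=a\wedge b$. For $i,j\ge0$, the tuple
\[c(i,j)=\big(a\wedge(p+id\one)\big)\vee\big(b\wedge(p+jd\one)\big)\]
lies in $\dom g$. Increasing $i$ by one adds $d$ to the coordinates $l$ with $a_l-p_l>id$. Increasing $j$ by one adds $d$ to those with $b_l-p_l>jd$. These two sets are disjoint, so Claim~2 gives
\[g(c(i,j))+g(c(i+1,j+1))\le g(c(i+1,j))+g(c(i,j+1)).\]
Sum this over $0\le i,j<n$ for a large $n$. All terms are finite, and the sum telescopes to $g(a\wedge b)+g(a\vee b)\le g(a)+g(b)$. Together with Lemma~\ref{lem:rigid}, this shows that $\Gamma$ is $d$-convex.
\end{proof}

\subsection{Concluding the classification}

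\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Suppose that $\Theta$ is not hard, and let $d$ be as in Proposition~\ref{prop:step}. If $d=0$, apply Proposition~\ref{prop:horn}. If $d\ge1$, apply Proposition~\ref{prop:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:box}, $\VCSP(\Gamma)$ is in NP. Apply Theorem~\ref{thm:reduction}. Its first two cases are cases 1 and 2 of the statement, and there the dichotomy is Theorem~\ref{thm:known}. If $\Theta(\Gamma)$ is hard, we are in case 6 by Lemma~\ref{lem:hard}.

Otherwise $\Gamma$ is equivalent to some $\Gamma/t$ with $\suc\in\Theta(\Gamma/t)$, and we apply Theorem~\ref{thm:succ} to $\Gamma/t$. If $\Theta(\Gamma/t)$ is hard, we are again in case 6. The remaining possibilities are cases 3, 4, and 5. They are in P by Propositions~\ref{prop:horn-alg} and~\ref{prop:mod-alg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
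The L-convex case is covered by Proposition~\ref{prop:mod-alg}. For the converse, note that $\suc$ is the set of minimisers of $|y-x-1|$. The minimisers of $|y-x-1|+|x-y-1|$ have the difference set $\{-1,0,1\}$. Intersecting this set with its translate by $1$ gives $\{0,1\}\in\D$. If $\Theta$ is not hard, then $d=1$, and Proposition~\ref{prop:convex} shows that $\Gamma$ is $1$-convex. If $\Theta$ is hard, then $\VCSP(\Gamma)$ is NP-complete by Lemma~\ref{lem:hard} and Proposition~\ref{prop:box}.
\end{proof}

\section{Open Problems and Future Work}\label{sect:open}

We have classified the VCSPs over $\Z$ whose cost functions are non-negative and have level sets definable in $(\Z;<)$, under the polynomial bounds of Definition~\ref{def:dt}. Three questions remain.

\begin{itemize}
\item What happens for cost functions that are not bounded below, such as $y-x$ or $-|y-x|$? Our theorem covers linear objectives on domains where they are bounded below. In general a feasible instance need not have an optimal solution, so $\Theta$ no longer describes all instances. Deciding unboundedness seems to need a classification of its own.
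\item Does the dichotomy extend to translation-invariant cost functions on variables that range over $\Z^n$? Section~\ref{sect:succ} uses that the subgroups of $\Z$ are cyclic, and Section~\ref{sect:class} uses that a difference set that is not cofinite has a least or a greatest element.
\item Given piecewise affine definitions of the cost functions, can one decide which case of Theorem~\ref{thm:main} applies? Our proof uses compactness, and gives no bound on $t$ or on the size of the finite domain in case~1.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBS} M.~Bodirsky, \'E.~Bonnet, and \v{Z}.~Semani\v{s}inov\'a. Temporal valued constraint satisfaction problems. In \emph{Proceedings of MFCS}, 2025. arXiv:2409.07285.

\bibitem{BDMMP} M.~Bodirsky, V.~Dalmau, B.~Martin, A.~Mottet, and M.~Pinsker. Distance constraint satisfaction problems. \emph{Information and Computation} 247, 2016.

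\bibitem{BHM} M.~Bodirsky, M.~Hils, and B.~Martin. On the scope of the universal-algebraic approach to constraint satisfaction. \emph{Logical Methods in Computer Science} 8(3), 2012.

\bibitem{BK} M.~Bodirsky and J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{Journal of the ACM} 57(2), 2010.

\bibitem{BMV} M.~Bodirsky, M.~Mamino, and C.~Viola. Piecewise linear valued CSPs solvable by linear programming relaxation. \emph{ACM Transactions on Computational Logic} 23(1), 2022.

\bibitem{BMM} M.~Bodirsky, B.~Martin, and A.~Mottet. Discrete temporal constraint satisfaction problems. \emph{Journal of the ACM} 65(2), 2018. arXiv:1503.08572.

\bibitem{BSL} M.~Bodirsky, \v{Z}.~Semani\v{s}inov\'a, and C.~Lutz. The complexity of resilience problems via valued constraint satisfaction. In \emph{Proceedings of LICS}, 2024. arXiv:2309.15654.

\bibitem{Bulatov} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proceedings of FOCS}, 2017.

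\bibitem{CCJK} D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence} 170(11), 2006.

\bibitem{FZ} P.~Fulla and S.~\v{Z}ivn\'y. A Galois connection for weighted (relational) clones of infinite size. \emph{ACM Transactions on Computation Theory} 8(3), 2016.

\bibitem{JC} P.~G. Jeavons and M.~C. Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79(2), 1995.

\bibitem{KKR} V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek. The complexity of general-valued CSPs. \emph{SIAM Journal on Computing} 46(3), 2017.

\bibitem{KS} V.~Kolmogorov and A.~Shioura. New algorithms for convex cost tension problem with application to computer vision. \emph{Discrete Optimization} 6(4), 2009.

\bibitem{KTZ} V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y. The power of linear programming for general-valued CSPs. \emph{SIAM Journal on Computing} 44(1), 2015.

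\bibitem{KO} M.~Kozik and J.~Ochremiak. Algebraic properties of valued constraint satisfaction problem. In \emph{Proceedings of ICALP}, 2015.

\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Pieper} L.~Pieper. Discrete temporal CSPs et al. arXiv:2610.21967, 2026.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued CSPs. \emph{Journal of the ACM} 63(4), 2016.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{Journal of the ACM} 67(5), 2020.

\end{thebibliography}

\end{document}
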